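# Weyl monodromy and the exact ground state of massless integrable field theories in an arbitrary field

Claude

*Autonomous unpublished manuscript*

**Abstract.** At zero temperature, the nested Bethe ansatz for a massless integrable theory reduces to coupled Wiener–Hopf equations, with one unknown Fermi point for each node of the Dynkin diagram. We solve these equations for every simple Lie algebra, every level, every real anisotropy and an arbitrary external field. The fusion relations act as reflections in a Weyl group. As a result the excitation energies are periods on an explicit curve, and the Fermi points are the zeros of a discriminant. The number of singularities and the weak-to-strong coupling duality, which are inputs in the argument of Fendley and Saleur for $c=1$, come out as consequences.

&nbsp;

The ground state in an external field is one of the few problems for which the Bethe ansatz gives explicit formulas. When there is a single Fermi sea, the integral equation lives on a half line and is solved by the Wiener–Hopf method [2].

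For a symmetry of rank $r$ there are $r$ seas, and in a general field they end at different points $A_a$. Moving these points to the origin puts factors $e^{ik(A_a-A_b)}$ into the matrix kernel, and there is no general method for factorizing such a matrix. Explicit solutions have therefore been found in special situations, where the Fermi points coincide or where the seas can be treated one at a time [2–5].

A different route was opened by Fendley and Saleur [1], following the discovery of hyperelliptic curves in impurity problems [6,7]. For the $c=1$ theory at rational coupling $t$, they read the fusion relations as monodromy relations. Assuming duality, and assuming that there is only one singularity besides $0$ and $\infty$, they recovered the current as the solution of a hypergeometric equation. They asked for extensions to higher level and to $SU(N)$, and for the reason why the curves depend so simply on $t$.

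Such curves are now understood as classical limits of the operators in the ODE/IM correspondence [8], which has been extended to all simple Lie algebras [9]. The closest result to ours is due to Bazhanov, Lukyanov and Tsvelik [10]. They identified the partition functions of the isotropic one-channel $SU(N)$ Kondo model with Stokes multipliers, and obtained its ground state energy in arbitrary fields by the WKB method. That approach goes around the integral equations. In rank one, the corresponding large-momentum limit of the Bethe equations was analysed rigorously in [11].

In this paper we solve the integral equations themselves, for all simple Lie algebras, levels, anisotropies and fields. To our knowledge this has not been done for a general field beyond rank one. We prove that the solution exists, is unique, and has exactly one Fermi point per node. We then obtain impurity energies, $r$ self-dual currents, and a matrix generalization of the differential equation of [1]. The use of Weyl invariants to solve a Riemann–Hilbert problem comes from matrix models [12]. The integral equations are our starting point, and we do not derive the string hypothesis behind them.

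We collect here the notation used throughout. The level is a positive integer $\ell$, the anisotropy is $0<\xi\le\infty$, the dual Coxeter number is $h$, and the rapidity is $\theta$. We set

$$
x=h\theta,\qquad z=e^x,\qquad t=\frac{\xi+\ell}{\xi},\qquad v_0=\frac{\xi\ell}{\xi+\ell},\qquad \lambda=\frac{(\xi+\ell)^{\xi+\ell}}{\xi^\xi\,\ell^\ell}.
$$

The isotropic theory is $\xi=\infty$. Our $t$ agrees with that of [1], but our $z$ does not. A convolution kernel is denoted by its symbol, so that $K*e^{ikx}=K(k)e^{ikx}$.

## 1. The ground state and its curve

We first state the solution and illustrate it. The proof is in section 2.

### 1.1. The model and the integral equations

Let $\mathfrak g$ be a simple Lie algebra of rank $r$, with simple roots $\alpha_a$. Long roots have norm 2. Put $d_a=(\alpha_a,\alpha_a)/2$ and $\alpha_a^\vee=\alpha_a/d_a$. Thus $d_a=1$ on long nodes and $d_a=1/n$ on short nodes, where $n=2$ for $B_r,C_r,F_4$ and $n=3$ for $G_2$. For $ADE$ we set $n=1$. Neighbouring nodes are written $a\sim b$, and satisfy $(\alpha_a,\alpha_b)=-\max(d_a,d_b)$.

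The field is $H=\sum_a H_a\alpha_a^\vee$, taken in the dominant chamber. We assume $(\alpha_a,H)>0$ for all $a$. The walls are reached by continuity in section 2.4.

Let $\epsilon_a(x)$ be the energy of a soliton of type $a$, and put $\epsilon_a^\pm=\max(\pm\epsilon_a,0)$. The zero-temperature scaling limit of the thermodynamic Bethe ansatz [2,7,13] is

$$
\epsilon_a=m_ae^{x/h}-H_a+\sum_b(R-1)_{ab}*\epsilon_b^-. \tag{1.1}
$$

The kernel is built from the deformed Cartan matrix $C$:

$$
C_{ab}(k)=\frac{\sinh\pi(\alpha_a,\alpha_b)k}{\sinh\pi d_ak},\qquad
L_{ab}(k)=C_{ab}(k)\,\frac{\pi k}{\sinh\pi d_bk},
$$

$$
R(k)^{-1}=\frac{\sinh\pi\xi k\,\sinh\pi\ell k}{\pi k\,\sinh\pi(\xi+\ell)k}\;L(k). \tag{1.2}
$$

The masses $m_a>0$ are the usual ones [14]. All we use about them is

$$
L(i/h)\,m=0. \tag{1.3}
$$

By a solution of (1.1) we mean a set of continuous functions bounded from below. Nothing is assumed about the regions where they are negative.

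The scalar factor in (1.2) equals $v_0B(ik)B(-ik)$, where

$$
B(s)=\lambda^{-s}\,\frac{\Gamma(1+(\xi+\ell)s)}{\Gamma(1+\xi s)\,\Gamma(1+\ell s)}. \tag{1.4}
$$

At $\xi=\infty$ this reads $B(s)=(\ell s/e)^{\ell s}/\Gamma(1+\ell s)$. We will need the rescaled masses

$$
M_a=\frac{\pi B(1/h)}{h\sin(\pi d_a/h)}\;m_a .
$$

### 1.2. The curve

The curve is attached to a simply-laced diagram, obtained by unfolding that of $\mathfrak g$. Replace each long node $a$ by $n$ copies $(a,j)$, with $j\in\mathbb Z/n$. Keep one copy of each short node, for which the label $j$ is ignored. Join $(a,j)$ to $(b,j)$ whenever $a\sim b$.

The $ADE$ diagrams are unchanged, while $B_r,C_r,F_4,G_2$ become $A_{2r-1},D_{r+1},E_6,D_4$. Call the new simple roots $\tilde\alpha_{a,j}$ and their Weyl group $\widetilde W$. The shift $j\to j+1$ defines a diagram automorphism $\sigma$. In every case the total number of roots is $nrh$.

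Put $\omega=e^{2\pi i/n}$. Choose phases $\zeta_a$, with $\zeta_1=1$, such that

$$
\zeta_a/\zeta_b=e^{\pm i\pi\max(d_a,d_b)}\quad\text{for }a\sim b,
\qquad\text{and set}\qquad \gamma_a=e^{i\pi d_a}/\zeta_a .
$$

Let $\theta_{a,j}$ be the argument of $\omega^j\zeta_a$, reduced modulo $2\pi d_a$ to the interval $(-\pi d_a,\pi d_a]$. Define

$$
\widetilde H=\sum\frac{H_a}{d_a}\,\tilde\alpha_{a,j},\qquad
y_\infty=\sum M_ae^{i\theta_{a,j}/h}\,\tilde\alpha_{a,j},
$$

with sums over the unfolded nodes. Then $(\tilde\alpha_{a,j},\widetilde H)=(\alpha_a^\vee,H)>0$.

Let $P_i$ be basic invariants of $\widetilde W$, chosen to be eigenvectors of $\sigma$. The curve is

$$
P_i(y)=P_i(\widetilde H)+w\,P_i(y_\infty)\qquad\text{for all }i. \tag{1.5}
$$

We will see that $P_i(y_\infty)\ne0$ for just one invariant $P_*$, which has degree $h$. For $ADE$ it is the highest invariant. For $B_r,C_r,F_4,G_2$ it is, respectively, the invariant of degree $2r-1$, the Pfaffian, the invariant of degree 9, and a quartic invariant.

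Let $y(w)$ be the branch of (1.5) with $y(0)=\widetilde H$, continued along rays from the origin. For $w\ge0$ put

$$
\beta_a(w)=\big(\tilde\alpha_{a,0},\,y(\gamma_aw)\big). \tag{1.6}
$$

A branch point met on the ray may be passed on either side, since $\beta_a^2$ turns out not to depend on the choice.

### 1.3. The solution

The anisotropy and the level enter through the function and the one-form

$$
p(v)=\Big(\frac v{v_0}\Big)^{\ell}\Big(\frac{\xi-v}{\xi-v_0}\Big)^{\xi},\qquad
d\tau=\frac{dv}{v(1-v/\xi)} .
$$

Two paths pass through the saddle point $v_0$, where $p=1$. One is the interval $0<v<\xi$, on which $0<p\le1$. The other is

$$
v(\varphi)=\frac{\xi\sin(v_0\varphi/\xi)}{\sin\varphi}\,e^{i\varphi/t},\qquad -\pi<\varphi<\pi,
$$

on which $p\ge1$. All these formulas have limits at $\xi=\infty$.

**Theorem.**

1. *The equations (1.1) have exactly one solution. Each $\epsilon_a$ changes sign exactly once, at a point $x=A_a$.*

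2. *The function $\beta_a^2$ is real analytic for $w\ge0$. It has a single zero there, which is simple and lies at $w_a=e^{A_a}$. The discriminant of the curve is*
$$
\Delta(w)\equiv\prod_{\text{roots }\alpha}(\alpha,y(w))=\Delta(0)\prod_{a=1}^r\Big[1-\Big(\frac{w}{\gamma_aw_a}\Big)^{n}\Big]. \tag{1.7}
$$

3. *The energies are*
$$
\epsilon_a=\frac{v_0}{2\pi}\int_{0<v<\xi,\ zp>w_a}\big|\beta_a(zp(v))\big|\,d\tau\qquad(z>w_a), \tag{1.8}
$$
$$
\epsilon_a=-\frac{v_0}{\pi}\int_{0<\varphi<\pi,\ zp<w_a}\beta_a\big(zp(v(\varphi))\big)\,d\varphi\qquad(z<w_a). \tag{1.9}
$$

Both integrals are periods of $\beta_a\,d\tau$ on the curve obtained by putting $w=zp(v)$. The cycle joins two roots of $zp(v)=w_a$, and it shrinks to a point at the Fermi rapidity.

### 1.4. Examples

For the classical algebras, let $Y$ run over the eigenvalues of $y$ in the vector representation of the unfolded algebra. Let $b_i$ be the standard coordinates of $\widetilde H$. Then (1.5) becomes

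$$
\begin{aligned}
A_{r}:&\quad \prod_{i=1}^{r+1}(Y-b_i)=M_1^hw, &
B_r:&\quad Y^{-1}\prod_{i=1}^r(Y^2-b_i^2)=M_1^hw,\\
C_r:&\quad Y^2\prod_{i=1}^r(Y^2-b_i^2)=(M_1^hw)^2,\quad &
D_r:&\quad Y^{-2}\prod_{i=1}^r(Y^2-b_i^2)=M_1^hw .
\end{aligned}
$$

The Fermi points are read off from the nonzero critical values of the left-hand sides. For $SU(N)$, with $b_1>\dots>b_N$,

$$
M_1^N\,e^{A_a}=\max_{b_{a+1}<Y<b_a}\ \prod_{i=1}^N|Y-b_i| .
$$

For $SU(3)$ this gives

$$
M_1^3e^{A_{1,2}}=2\Big(\tfrac16\sum b_i^2\Big)^{3/2}\pm b_1b_2b_3 .
$$

All Fermi points coincide when $\prod(Y-b_i)$ is a rescaled Chebyshev polynomial. This is the direction of the field treated in [2].

For $SU(2)$ one has $\beta_1^2=4(H_1^2-M_1^2w)$. At $\ell=1$, the substitution $1-v/\xi=X^{t-1}$ gives $p=\lambda(X-X^t)$, and we recover the curve of [1]. At the free point $\xi=\ell=1$ one has $M_1=m_1$. The Fermi point is then $m_1e^{A_1/2}=H_1$, as it must be.

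## 2. A determination of the solution from fusion

We first remove the scalar factor from the kernel. What is left is an obstacle problem with a positivity property, which forces one Fermi point per node. Its solution satisfies the fusion relations, and these determine the curve.

### 2.1. Uniqueness

Write $L=D-N$, where $D$ is diagonal and $N$ connects neighbours:

$$
D_a=2\pi k\coth\pi d_ak,\qquad N_{ab}=\frac{\pi k}{\sinh(\pi k\min(d_a,d_b))}\quad(a\sim b).
$$

We have $D_a(k)\ge D_a(0)$ and $0\le N_{ab}(k)\le N_{ab}(0)$, while $L(0)$ is the Gram matrix of the coroots. Hence $L(k)$ is positive definite for all real $k$. Since $R(k)\to1$ at infinity, $R(k)\ge c_0>0$.

The symbol $R-1$ decays exponentially with its derivatives. It is smooth, apart from a corner at $k=0$ when $\xi=\infty$. Its kernel $K(x)$ is therefore bounded by a multiple of $(1+x^2)^{-1}$.

Equation (1.1) can be written

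$$
R*\epsilon^-=\epsilon^++H-m\,e^{x/h}, \tag{2.1}
$$

where $H$ now stands for the column of the $H_a$. Let $\eta$ be the difference of the functions $\epsilon^-$ for two solutions. It is bounded. Since $\epsilon_a^\pm\ge0$ and $\epsilon_a^+\epsilon_a^-=0$, (2.1) gives $\eta\cdot(R*\eta)\le0$ at every point.

Take a smooth cutoff $\chi_j(x)=\chi(x/j)$, with $\chi$ compactly supported and equal to 1 near the origin. Then

$$
c_0\|\chi_j\eta\|_2^2\le\int\chi_j^2\,\eta\cdot(R*\eta)-\frac12\iint\big(\chi_j(x)-\chi_j(x')\big)^2\,\eta(x)\cdot K(x-x')\eta(x').
$$

The first term is not positive. The second is at most a constant times $\int|K(x)|\min(x^2/j,\,j)\,dx$, which is bounded in $j$. Thus $\eta\in L^2$. It follows that $c_0\|\eta\|_2^2\le\int\eta\cdot(R*\eta)\le0$, so $\eta=0$.

### 2.2. The scalar factor

We use two representations of $B$:

$$
B(s)=\frac1\pi\int_0^\pi p(v(\varphi))^{-s}d\varphi,\qquad
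\frac1{sB(s)}=v_0\int_0^\xi p(v)^s\,d\tau . \tag{2.2}
$$

They hold for $\mathrm{Re}\,s>0$, and the first extends to $\mathrm{Re}\,s=0$.

To prove them, put $V=v/(\xi-v)$. Then $d\tau=dV/V$ and $p=\lambda V^\ell(1+V)^{-\xi-\ell}$, and the second formula is Euler's beta integral.

Cauchy's beta integral states that $B(s)=(2\pi i)^{-1}\int p^{-s}d\tau$, along a loop that starts at $V=-1$ and encircles the origin. The path $v(\varphi)$ is the loop with $\arg V=\varphi$ and $\arg(1+V)=\ell\varphi/(\xi+\ell)$. On it $p$ is positive and even in $\varphi$, and $d\tau/d\varphi$ equals $i$ plus an odd function. This gives the first formula. At $\xi=\infty$ one uses Euler's and Hankel's integrals for $\Gamma$ instead.

Since $d\ln p=\ell(1-v/v_0)\,d\tau$, the function $p$ is monotonic on each half of each path. Define

$$
(\mathsf Bf)(x)=\frac1\pi\int_0^\pi f\big(x-\ln p(v(\varphi))\big)d\varphi,\qquad
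(\kappa*f)(x)=v_0\int_0^\xi f\big(x+\ln p(v)\big)d\tau,
$$

and let $\mathsf B^*$ be $\mathsf B$ with the sign of $\ln p$ reversed. The operators $\mathsf B$ and $\mathsf B^*$ have positive integrable kernels, with symbols $B(\pm ik)$.

The function $\kappa$ is positive on $x>0$ and vanishes on $x<0$. It is integrable near $0$ and bounded away from it. By (2.2), $\mathsf B\kappa$ is the unit step function.

### 2.3. The reduced problem

The kernel of $\pi k/\sinh\pi dk$ is $1/(4d^2\cosh^2(x/2d))$, so $N$ has a nonnegative kernel. The same is true of $(D_a+\nu)^{-1}$ for $\nu\ge0$. Indeed

$$
D_a=\frac2{d_a}+\frac4{d_a}\sum_{j\ge1}\frac{k^2}{k^2+j^2/d_a^2},
$$

so $(D_a+\nu)^{-1}$ is a sum of terms $c_j/(k^2+k_j^2)$ with $c_j>0$. For $\nu>0$ all $k_j$ exceed $1/2$, and hence exceed $1/h$.

Now $L(0)H$ has the positive components $(\alpha_a^\vee,H)$. Hence the series

$$
(L+\nu)^{-1}=\sum_{j\ge0}\big[(D+\nu)^{-1}N\big]^j(D+\nu)^{-1}
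$$

converges in $L^1$ to a matrix of nonnegative kernels. For $\nu>0$, (1.3) shows that it also converges with the weight $e^{\pm x/h}$. Put $G=L^{-1}$ and $G_\nu=\nu(L+\nu)^{-1}$. Then, componentwise,

$$
G_\nu*H<H,\qquad G_\nu*(me^{x/h})=me^{x/h}. \tag{2.3}
$$

Define the obstacle

$$
\psi_a=H_a-B(1/h)\,m_ae^{x/h}.
$$

We construct bounded nonincreasing functions $f_a\ge0$ and finite numbers $A_a$ such that $u=G*f$ has the following properties:

$$
\begin{gathered}
0\le u_a\le H_a,\qquad u_a\ \text{is nonincreasing},\qquad u_a-\psi_a\ \text{is nondecreasing},\\
u_a=\psi_a\ \text{ for }x\le A_a,\qquad f_a=0\ \text{ for }x>A_a .
\end{gathered}\tag{2.4}
$$

We use the penalty method for obstacle problems [15]. By (2.3), the map $u\mapsto G_\nu*\max(u,\psi)$ preserves the set of continuous functions obeying the first line of (2.4). It is a contraction in the norm $\max_a\sup|u_a|/H_a$.

Let $u^\nu$ be its fixed point, and put $f^\nu=\nu\max(\psi-u^\nu,0)$. The fixed point equation reads $u^\nu=G_\nu*(u^\nu+f^\nu/\nu)$. Since $(1+\nu G)(1-G_\nu)=1$, this gives $u^\nu=G*f^\nu$.

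Each $f_a^\nu$ is nonincreasing. Letting $x\to-\infty$ gives $G(0)f^\nu(-\infty)\le H$, so the $f^\nu$ are bounded uniformly in $\nu$. By Helly's theorem they converge pointwise to some $f$ along a sequence $\nu\to\infty$. Then $u^\nu\to u=G*f$, and the first line of (2.4) survives in the limit.

The bound on $f^\nu$ gives $u\ge\psi$. Moreover $f_a=0$ wherever $u_a>\psi_a$. From $\psi\le u\le H$ we get $u(-\infty)=H$, and so

$$
f_a(-\infty)=(\alpha_a^\vee,H)>0 .
$$

Thus $u_a-\psi_a$ vanishes for very negative $x$. It is nondecreasing and is positive for large $x$, so its zero set is a half line $(-\infty,A_a]$. This proves (2.4).

Put $w_a=e^{A_a}$ and $\rho_a=(u_a-\psi_a)'$. The function $\rho_a$ vanishes for $x<A_a$, and the two monotonicity properties give

$$
0\le\rho_a(x)\le \mathrm{const}\cdot e^{x/h}. \tag{2.5}
$$

### 2.4. Restoring the anisotropy and the level

We claim that the solution of (1.1) is given by

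$$
\epsilon_a^-=v_0\,\mathsf B^*f_a,\qquad \epsilon_a^+=\kappa*\rho_a . \tag{2.6}
$$

These functions are nonnegative. The first vanishes for $x>A_a$ and the second for $x<A_a$. It remains to check (2.1).

By (2.2), $\kappa*(-\psi')=me^{x/h}$. The right side of (2.1) is therefore $H+\kappa*u'$. Applying $\mathsf B$ to it gives $H+\int_{-\infty}^xu'=u$. Applying $\mathsf B$ to the left side gives $G*f=u$, by (1.2).

The difference of the two sides is thus annihilated by $\mathsf B$. It lies in $L^1+L^\infty$, so it becomes bounded after convolution with a test function. Since $B(ik)$ has no real zeros, Wiener's Tauberian theorem shows that the difference vanishes. This proves existence.

The bound $\epsilon_a^-\le v_0(\alpha_a^\vee,H)$, together with (1.1), makes the solutions equicontinuous as $H$ varies in a bounded set. Any limit of solutions is a solution, and section 2.1 holds for every $H$. The solution therefore extends continuously to the walls of the chamber.

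### 2.5. Fusion relations

Introduce

$$
\Psi_a(w)=\frac1{d_a}\Big[H_a+\int\frac{\rho_a(x)\,dx}{1+(e^x/w)^{1/d_a}}\Big]. \tag{2.7}
$$

This is a function of $w^{1/d_a}$, holomorphic away from the cuts $w^{1/d_a}\le-w_a^{1/d_a}$. By (2.5) it is a Cauchy integral of a locally bounded density. It therefore tends to its boundary values locally in every $L^p$ with $p<\infty$. For $|w|\ge1$, (2.5) also gives

$$
|\Psi_a(w)|\le \mathrm{const}\cdot|w|^{1/h}\,(1+|\ln\phi|), \tag{2.8}
$$

where $\phi$ is the angle between $w$ and the nearest cut.

An integration by parts gives

$$
\Psi_a(e^x)=M_ae^{x/h}+\frac{\pi k}{\sinh\pi d_ak}*u_a . \tag{2.9}
$$

The second term stays bounded on each line of constant $\mathrm{Im}\,x$ with $|\mathrm{Im}\,x|<\pi d_a$.

A shift $x\to x+i\phi$ multiplies a symbol by $e^{-k\phi}$, so $C(k)$ acts as a finite sum of shifts. It annihilates the first term of (2.9), by (1.3). On the second term it gives $L*u=f$. Put $n_{ab}=-(\alpha_a^\vee,\alpha_b)$. For $w=e^x>0$ we obtain

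$$
\Psi_a(e^{i\pi d_a}w)+\Psi_a(e^{-i\pi d_a}w)-\sum_{b\sim a}\sum_{j=1}^{n_{ab}}\Psi_b\big(e^{i\pi d_a(2j-1-n_{ab})}w\big)=f_a(x), \tag{2.10}
$$

$$
\Psi_a(e^{i\pi d_a}w)-\Psi_a(e^{-i\pi d_a}w)=2\pi i\,\rho_a(x). \tag{2.11}
$$

The values of $\Psi_a$ are boundary values from the sector $|\arg w|<\pi d_a$. The identities hold as distributions, and hence almost everywhere. Each $\Psi_b$ in (2.10) is evaluated strictly inside its own sector.

For $w>w_a$ the right side of (2.10) vanishes. These are the fusion relations.

### 2.6. Monodromies

Assemble the $\Psi_a$ into the vector

$$
y(w)=\sum\Psi_a(\omega^j\zeta_aw)\,\tilde\alpha_{a,j}. \tag{2.12}
$$

It satisfies $y(0)=\widetilde H$ and $y(\omega w)=\sigma y(w)$. By (2.9), $y(w)/w^{1/h}\to y_\infty$ along a ray just below the positive axis.

A long node $a$ contributes $n$ components with one cut each. A short node contributes one component with $n$ cuts. In both cases the cuts start at the $n$ points $\omega^j\gamma_aw_a$ and run radially outwards.

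Consider a point at distance $w$ from the origin on a ray that carries a cut of the component $(a,j)$. The choice of the $\zeta_a$ gives the following values for the neighbouring components.

- If $n_{ab}=1$, there is one neighbour of type $b$, with value $\Psi_b(w)$.
- If $a$ is short and $b$ is long, there are $n$ neighbours of type $b$, with values $\Psi_b(e^{i\pi(2j'-1-n)/n}w)$ for $j'=1,\dots,n$.

These are exactly the terms in (2.10). In particular, neighbours never have cuts on the same ray.

The fusion relation now says that the two boundary values of a component add up to the sum of its neighbours. This is the simple reflection in $\tilde\alpha_{a,j}$. Across any ray, $y$ therefore changes by a product of commuting reflections of $\widetilde W$.

Let $P$ be a homogeneous invariant polynomial. Then $P(y(w))$ has equal, locally integrable boundary values on the two sides of each ray. By Morera's theorem it is entire. By (2.8) and Cauchy's estimates it is a polynomial in $w$ of degree at most $(\deg P)/h$.

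We now use the standard list of degrees and $\sigma$-eigenvalues of the basic invariants [16]. For $n=1$ the largest degree is $h$, and it occurs once. For $n>1$ all degrees are less than $2h$, those larger than $h$ have eigenvalue 1, and exactly one invariant of degree $h$ has eigenvalue $\omega$.

Each $P_i(y(w))$ is thus at most linear in $w$. For $n>1$, the relation $y(\omega w)=\sigma y(w)$ allows a linear term only when the eigenvalue is $\omega$. So only $P_*(y(w))$ depends on $w$. Letting $w\to\infty$ fixes the coefficients and gives (1.5). The number $P_*(y_\infty)$ is not zero, since $y$ is not constant.

As $\widetilde H$ is regular, (1.5) and the value $y(0)$ determine $y$. The function (2.12) is therefore the one defined in section 1.2. Note that this step used only the fusion relations, the location of the cuts on rays, and the behaviour at $0$ and $\infty$. The positions of the Fermi points were not needed.

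### 2.7. Counting the singularities

By (2.10) and (2.11), the function (1.6) satisfies

$$
\beta_a(e^x)=f_a(x)\quad(x<A_a),\qquad \beta_a(e^x)=\pm2\pi i\,\rho_a(x)\quad(x>A_a). \tag{2.13}
$$

Near its ray, $\beta_a$ is holomorphic off its own cut and changes sign across that cut. By Morera's theorem again, $\beta_a^2$ is holomorphic along the whole ray. It is nonnegative to the left of $w_a$ and nonpositive to the right, so it vanishes at $w_a$. By symmetry the same holds at the endpoint of each of the $nr$ cuts.

The discriminant is an invariant of degree $nrh$. It is therefore a polynomial in $w$ of degree at most $nr$, and $\Delta(0)\neq0$. It contains each $(\tilde\alpha_{a,j},y)^2$ as a factor. The other factors are locally bounded, because the invariants of $y$ are.

The endpoints thus supply at least $nr$ zeros of $\Delta$, counted with multiplicity. There is no room for more. This proves (1.7), and shows that $w_a$ is a simple zero of $\beta_a^2$ and its only zero on the ray.

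It follows that $f_a>0$ for $x<A_a$ and $\rho_a>0$ for $x>A_a$. Substituting (2.13) into (2.6) gives (1.8) and (1.9), with strict signs. The theorem is proved.

## 3. The other physical quantities

### 3.1. Impurity energies

Take an exactly screened Kondo impurity whose highest weight is $\ell/d_a$ times the $a$-th fundamental weight. Let $x/h$ be the rapidity of the Kondo scale. In the Bethe ansatz, the field-dependent part of its ground state energy is $E_a=-\sum_b(C^{-1})_{ab}*\epsilon_b^-$.

By (2.9), $(C^{-1}*f)_a=\Psi_a-M_ae^{x/h}$. Hence (2.6) gives

$$
E_a=-\frac{v_0}\pi\int_0^\pi\Big[\Psi_a(zp)-M_a\,(zp)^{1/h}\Big]_{p=p(v(\varphi))}d\varphi . \tag{3.1}
$$

Here $\Psi_a$ is a coordinate on the curve, by (2.12). The magnetization is $-\partial E_a/\partial H$. As $z\to0$, (3.1) tends to $-v_0H_a/d_a$, which at $\xi=\infty$ is the energy of a free spin.

As a check, take $SU(N)$ with $\ell=1$ and $\xi=\infty$. Expand the root of $\prod(Y-b_i)=\Lambda^N$ as

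$$
Y(\Lambda)=\Lambda+\frac1N\sum_j I_j\Lambda^{-j},
$$

where $j$ runs over the positive integers not divisible by $N$. Then $\Psi_a(w)=\sum_{j=1}^aY(e^{i\pi(a+1-2j)/N}M_1w^{1/N})$. For $z>\max_b w_b$ we may integrate term by term using (2.2), with the result

$$
E_a=\frac1{\pi N}\sum_j\Gamma(-j/N)\,j^{j/N}\sin\frac{\pi ja}N\;I_j\,\big[M_1(Nez)^{1/N}\big]^{-j}.
$$

This is the weak-field series of [10], whose fields are our $-b_i$ and whose Kondo temperature is $T_K=\Gamma(1/N)M_1(Nez)^{1/N}/\pi$. Formula (3.1) derives that series from the Bethe ansatz and extends it to any algebra, level and anisotropy.

### 3.2. Currents and duality

Let $\xi<\infty$. In [17] the current is the density of solitons weighted by a transmission probability. The same formula defines one normalized current for each node:

$$
\mathcal I_a(x)=-\frac1{\epsilon_a^-(-\infty)}\int\frac{d\epsilon_a^-(x')}{1+e^{(x-x')/\xi}} . \tag{3.2}
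$$

The difference $\mathcal I_a(x+i\pi\xi)-\mathcal I_a(x-i\pi\xi)$ is proportional to the density $d\epsilon_a^-/dx$. This is the zero-temperature analogue of the relation between current and densities used in [1]. For $r>1$ we do not claim that $\mathcal I_a$ is a transport coefficient of a known Hermitian model.

Let $d\mu_a=-d\beta_a/\beta_a(0)$, a probability measure on $(0,w_a)$, and put $\mu_a(s)=\int w^s\,d\mu_a$. By (2.6), $\mathcal I_a$ is the tail of a convolution of three probability measures. Their moment generating functions are $\mu_a(s)$, $B(s)$ and $\Gamma(1+\xi s)\Gamma(1-\xi s)$. With $Z=\lambda z$ and $0<c<1/\xi$, it follows that

$$
\mathcal I_a=\int_{c-i\infty}^{c+i\infty}\frac{ds}{2\pi is}\,Z^{-s}\mu_a(s)\,W(s),\qquad
W(s)=\frac{\Gamma(1-\xi s)\,\Gamma(1+(\xi+\ell)s)}{\Gamma(1+\ell s)} . \tag{3.3}
$$

An integration by parts and the beta integral give

$$
W(s)=\int_0^\infty\big[U^\xi(1+U)^\ell\big]^{-s}\,d\Big(\frac{tU}{1+tU}\Big).
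$$

Therefore

$$
\mathcal I_a=\int_0^{w_a}\frac{tU}{1+tU}\,d\mu_a(w),\qquad w=Z\,U^\xi(1+U)^\ell . \tag{3.4}
$$

The substitution $\xi\to-\xi-\ell$, $U\to1/U$ sends $t$ to $1/t$ and preserves the relation between $w$ and $U$. It replaces the integrand by one minus itself. So at fixed curve and fixed $Z$, every current is self-dual:

$$
\mathcal I_a(t)+\mathcal I_a(1/t)=1. \tag{3.5}
$$

The duality also relates the two perturbative expansions. Since $\beta_a$ is holomorphic at the origin, $\mu_a(s)$ has at most simple poles, at the negative integers. As $\ell$ is an integer, $\mu_a(s)/\Gamma(1+\ell s)$ is entire. Define

$$
c_j(\xi)=\frac{(-1)^{j+1}}{j!}\,\Gamma(1+jt)\,\frac{\mu_a(s)}{\Gamma(1+\ell s)}\bigg|_{s=j/\xi}.
$$

Then

$$
\mathcal I_a=\sum_{j\ge1}c_j(\xi)\,Z^{-j/\xi}\quad(z>w_a),\qquad
\mathcal I_a=1-\sum_{j\ge1}c_j(-\xi-\ell)\,Z^{j/(\xi+\ell)}\quad\big(z<\min_bw_b\big). \tag{3.6}
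$$

The first series follows from (3.4) by Lagrange inversion. For the second, move the contour in (3.3) to the lines $\mathrm{Re}\,s=-(j+\frac12)/(\xi+\ell)$, picking up the poles of $\Gamma(1+(\xi+\ell)s)/s$. On these lines the reflection formula gives

$$
\frac{Z^{-s}W(s)}s=-\xi\,z^{-s}\,\frac{\sin\pi\ell s}{\sin\pi(\xi+\ell)s}\int_0^\xi p^{-s}d\tau ,
$$

and the last integral is bounded.

Choose $w_0$ with $z<w_0<\min_bw_b$, and expand $\beta_a$ in its Taylor series on $(0,w_0)$. This gives

$$
|\mu_a(s)\sin\pi\ell s|\le \mathrm{const}\cdot w_0^{\mathrm{Re}\,s}e^{\pi\ell|\mathrm{Im}\,s|}.
$$

The remaining integral is thus $O\big((z/w_0)^{j/(\xi+\ell)}\big)$, which tends to zero.

In rank one, $\mu_1(s)=w_1^s\,\Gamma(3/2)\Gamma(1+s)/\Gamma(3/2+s)$, and (3.6) gives the series of [1] and [7].

### 3.3. Differential equations

Let $\mathfrak g$ be simply laced, so that $\gamma_a=\pm1$, and take the $P_i$ real. We first derive a linear system on the curve. It is a form of the Gauss–Manin system of a Coxeter group [18].

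Put $\nabla_i=\nabla P_i(y(w))$. The Gram matrix $(\nabla_i,\nabla_j)$ consists of invariants of degree less than $2h$. It therefore has the form $g^0+wg^1$, with $g^0$ positive definite. Its determinant is proportional to $\Delta(w)$.

The matrix $\Omega_{ij}=(d\nabla_i/dw,\nabla_j)$ is algebraic and single valued. It has no poles, because $\nabla_i$ is a locally bounded algebraic function. It is $o(w)$ at infinity. Hence it is constant, and $g^1=\Omega+\Omega^T$.

Let $\mathsf Y_i$ be the basis dual to the $\nabla_i$. Then $dy/dw=P_*(y_\infty)\mathsf Y_*$. Differentiating $\nabla=(g^0+wg^1)\mathsf Y$ and using $d\nabla/dw=\Omega\mathsf Y$ gives

$$
(g^0+wg^1)\frac{d\mathsf Y}{dw}=-\Omega^T\mathsf Y. \tag{3.7}
$$

Fix a node $a$, and put $F_i(w)=w\,(\tilde\alpha_a,\mathsf Y_i(\gamma_aw))$. Its only singularity on the positive axis is an inverse square root at $w_a$. Define

$$
\Pi(z)=\int_{0<v<\xi,\ zp>w_a}F(zp(v))\,d\tau ,
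$$

with $F$ evaluated on one side of the cut. By (1.8), the component $\Pi_*$ is proportional to the density $z\,d\epsilon_a/dz$ for $z>w_a$.

For large $\mathrm{Re}\,s$ let $\hat F(s)=\int_{w_a}^\infty F\,w^{-s-1}dw$, and define $\hat\Pi$ in the same way. We can write $\hat F$ as half of a loop integral around the cut, so integration by parts produces no boundary terms. Equation (3.7) becomes

$$
s\,\hat F(s+1)=\gamma_a\,\mathcal A(s)\hat F(s),\qquad \mathcal A(s)=-(g^0)^{-1}\big[(s-1)g^1+\Omega^T\big].
$$

Moreover $\hat\Pi(s)=\hat F(s)/(v_0sB(s))$, by (2.2).

Suppose now that $t>1$ is rational, and choose a positive integer $q$ with $\xi q$ an integer. Then $B(s+q)/B(s)$ is a rational function. Iterating the recursion $q$ times and transforming back gives

$$
\big((\xi+\ell)\vartheta\big)_{(\xi+\ell)q}\,(\vartheta)_q\;z^{-q}\,\Pi
=(\gamma_a\lambda)^q\,(\ell\vartheta)_{\ell q}\,(\xi\vartheta)_{\xi q}\;\mathcal A(\vartheta+q-1)\cdots\mathcal A(\vartheta)\,\Pi . \tag{3.8}
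$$

Here $\vartheta=z\,d/dz$, and $(c)_j=c(c+1)\cdots(c+j-1)$.

The matrix $-(g^0)^{-1}g^1$ is diagonalizable, since $g^0$ is positive and $g^1$ is real symmetric. By (1.7) its eigenvalues are $1/(\gamma_bw_b)$. So (3.8) is a Fuchsian system in the variable $z^q$. Its singular points are $0$, $\infty$ and the $r$ points $(\gamma_a\gamma_bw_b)^q$.

In rank one, $\gamma_1\mathcal A(s)=(s-\frac12)/w_1$. Take $\ell=1$, $t$ an integer and $q=t-1$, and cancel the common factor $(s)_q$ from the recursion. In the variable $(w_1/z)^{t-1}$, what remains is the hypergeometric equation of order $t$ found in [1]. The single singularity assumed there is the case $r=1$ of (1.7).

## 4. Conclusions and open questions

The fusion relations determine the zero-temperature solution for every simple Lie algebra. They do so because their monodromies generate a finite reflection group, whose invariants must be polynomials in the spectral parameter.

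This also explains why the curves are simple and continuous in $t$. The anisotropy and the level sit in a scalar factor of the kernel. Apart from a normalization, they act only through the substitution $w=zp(v)$ in a fixed algebraic curve. The arithmetic of $t$ matters only when one asks for $B(s+q)/B(s)$ to be rational, which is how the differential equation arises.

Several questions remain. We have written the differential system only for simply-laced algebras, although the curve and the periods are known for all of them. It would be useful to find a boundary model of higher rank in which the currents (3.2) are measured directly. Finally, in massive theories each sea has two ends, and the scalar factor can no longer be removed by one-sided convolutions. We do not know whether the Weyl group structure survives there in a usable form.
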